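\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sP}{\mathsf P}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Strong approximation of an interface above a hard wall]{Dynamical interface above a hard wall:\\ arbitrary initial conditions and optimal rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

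\begin{document}

\begin{abstract}
Faug\`ere and Labb\'e proved that the stationary corner flip dynamic above a hard wall converges to the reflected stochastic heat equation on the half-line. We remove the stationarity assumption and give a necessary and sufficient condition on the initial data for convergence. This follows from a coupling of Koml\'os--Major--Tusn\'ady type. For stationary, flat or $\frac12$-H\"older data, the interface of mesh $\eps$ stays uniformly within $O(\sqrt\eps\log(1/\eps))$ of the solution of the equation, and no coupling does better. We also show that on $\Z$ the mean height of the initially flat interface is $ct^{1/4}+O(\log t)$, which closes the logarithmic gap in the bounds of Dunlop, Ferrari and Fontes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Model and main results}

\subsection{Discrete dynamic above a hard wall}
Write $\nabla h(x)=h(x+1)-h(x)$ and $\Delta h(x)=\nabla h(x)-\nabla h(x-1)$. Let $\mathcal X$ be the set of paths $h:\N\to\N$ with $h(0)=0$ and $|\nabla h|\equiv1$. For $x\ge1$ put
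\[
c^+(x)=1\{\Delta h(x)=2\},\quad c^-(x)=1\{\Delta h(x)=-2,\ h(x)\ge2\},\quad b(x)=1\{\Delta h(x)=-2,\ h(x)=1\}.
\]
The interface $(h_t)_{t\ge0}$ is the Markov process on $\mathcal X$ in which $h(x)$ changes by $\pm2$ at rate $c^\pm(x)$. Thus corners flip at rate one, except at the sites where $b=1$, which are blocked by the wall. Functions on the lattice are interpolated linearly in space, and the diffusive rescaling is
\[
h^\eps_t(x)=\sqrt\eps\,h_{\eps^{-2}t}(\eps^{-1}x).
\]

The law $\Pi$ of the simple random walk conditioned to stay non-negative is reversible. Faug\`ere and Labb\'e \cite{FL} showed that, when $h_0$ has law $\Pi$, the process $h^\eps$ converges in law to the reflected stochastic heat equation started from a $3$-dimensional Bessel process. The analogous theorem on a segment is due to Etheridge and Labb\'e \cite{EL}. For related models see Funaki and Olla \cite{FO}, Zambotti \cite{Za}, and Labb\'e, Laslier, Toninelli and Zambotti \cite{LLTZ}. These convergence results for reflected interfaces concern equilibrium and give no rate. The recent approximation by skew equations in \cite{LLZ} is also restricted to equilibrium.

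Out of equilibrium, Dunlop, Ferrari and Fontes \cite{DFF} bounded the mean height of the initially flat interface on $\Z$ between $c_1t^{1/4}$ and $c_2t^{1/4}\log t$. Zhang \cite{Zh} treated lattice approximations driven by Brownian motions, where the noise does not have to be identified. Without a wall, Gess and Konarovskyi \cite{GK1,GK2} obtained quantitative Gaussian approximations for the symmetric exclusion process. We do not know of an earlier coupling with logarithmic error in the uniform norm, even without the wall.

\subsection{Stochastic PDE with reflection}
Let $W$ be a cylindrical Wiener process on an interval $D$, which is $(0,\infty)$ unless stated otherwise. The limiting equation, introduced by Nualart and Pardoux \cite{NP}, is
\begin{equation}\label{spde}
\partial_tu=\partial_x^2u+\sqrt2\,\dot W+\eta,\qquad u|_{\partial D}=0,\qquad u\ge0,\quad\eta\ge0,\quad\int u\,d\eta=0 .
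\end{equation}
Let $G_t$ and $\sP_t$ be the Dirichlet kernel and semigroup of $\partial_x^2$ on $D$, and set
\[
Z(t,x)=\sqrt2\int_0^t\!\int_DG_{t-s}(x,y)\,W(ds,dy).
\]
For an initial function $u_0\ge0$ we put $f(t,\cdot)=\sP_tu_0$.

On the half-line we allow more general data. Let $\mathcal M$ be the set of measures $\mu$ on $[0,\infty)$ such that $e^{-\theta y^2}\mu(dy)$ is finite for every $\theta>0$. It is a Polish space for the weak convergence of all these finite measures. For $\mu\in\mathcal M$ we put
\[
f(t,x)=\int\frac{G_t(x,y)}{y}\,\mu(dy),
\]
the kernel being extended by continuity to $y=0$. A function $u_0$ corresponds to $\mu(dy)=yu_0(y)dy$. This is the class that appears in Widder's representation of non-negative solutions of the heat equation \cite{Wi}.

\begin{definition}\label{def}
A pair $(u,\eta)$ solves \eqref{spde} if $u=f+Z+V$ for $t>0$, where
\begin{enumerate}[(i)]
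\item $V$ is continuous on $[0,\infty)\times\bar D$, vanishes for $t=0$ and on $\partial D$, and grows at most exponentially in $x$ on bounded time intervals;
\item $\eta=(\partial_t-\partial_x^2)V$ is a non-negative Radon measure on $(0,\infty)\times D$;
\item $u\ge0$, and $u=0$ holds $\eta$-almost everywhere.
\end{enumerate}
\end{definition}

There is a unique solution (Lemma \ref{wp}). For $\rho>0$, let $\mathcal C_\rho$ be the space of continuous $f$ on $[0,\infty)$ with $f(0)=0$ and $e^{-\rho x}f(x)\to0$, normed by $\sup e^{-\rho x}|f(x)|$. For $u_0\in\mathcal C_\rho$, our solution is the one of Hambly and Kalsi \cite{HK} used in \cite{FL}. The equation is invariant under diffusive rescaling, so we may compare it directly with the unscaled interface.

\subsection{The semi-discrete equation}
Let $M^\pm_t(x)$ be the number of flips of sign $\pm$ at $x$ up to time $t$, minus $\int_0^tc^\pm_s(x)ds$. With $M=2(M^+-M^-)$ we have
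\begin{equation}\label{semi}
dh_t(x)=\Delta h_t(x)\,dt+2b_t(x)\,dt+dM_t(x).
\end{equation}
As in \cite{FL}, the discrete noise and reflection measure are
\[
W^\eps_t(\varphi)=\frac{\eps^{3/2}}{\sqrt2}\sum_{n\ge1}\varphi(\eps n)M_{\eps^{-2}t}(n),\qquad
\eta^\eps(dt,dx)=\frac2{\sqrt\eps}\sum_{n\ge1}b_{\eps^{-2}t}(n)\,\delta_{\eps n}(dx)\,dt .
\]
We view $W^\eps$ in $D([0,\infty),\mathcal S')$, where $\mathcal S=\mathcal S([0,\infty))$. We view $\eta^\eps$ in the space $\mathbb M$ of measures $\nu$ such that $x\,\nu(dt,dx)$ is locally finite on $[0,\infty)^2$, with the vague topology for $x\nu$.

\subsection{Main results}
Our first result is a strong approximation that holds for every initial condition. Set
\[
[h]_X=\sup_{0\le x<y\le X}\frac{|h(x)-h(y)|}{|x-y|^{1/2}} .
\]
This seminorm is invariant under diffusive rescaling.

\begin{theorem}\label{strong}
For every $a\ge1$ there is a constant $C_a$ with the following property. Let $T\ge3$ and $h_0\in\mathcal X$, and put $R=\sqrt{T\log T}$ and $H=[h_0]_{(a+5)R}$. The interface $h$ and the solution $u$ of \eqref{spde}, both started from $h_0$, can be coupled so that
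\[
\PP\Big(\sup_{t\le T,\;x\le R}|h_t(x)-u(t,x)|>C_a\big(\log T+H\sqrt{\log T}\big)\Big)\le C_aT^{-a}.
\]
\end{theorem}

When $H=O(\sqrt{\log T})$ the error is $O(\log T)$, that is $O(\sqrt\eps\log(1/\eps))$ after rescaling. Part (i) below shows that this is the exact order. Part (ii) shows that for rougher data the dependence on $H$ is right up to logarithmic factors, which we do not determine.

\begin{theorem}\label{lower}
There is $c>0$ such that the following holds for every coupling of $h$ and $u$. Let $S$ be the supremum in Theorem \ref{strong}.
\begin{enumerate}[(i)]
\item As $T\to\infty$, $\PP(S\ge c\log T)\to1$, uniformly in the coupling and the initial conditions.
\item For every large $n$ there is $h_0\in\mathcal X$ with $[h_0]_\infty\le\sqrt{3n}$ such that, if $h$ and $u$ start from $h_0$ and $T\ge n^2$, then $\PP(S\ge c\sqrt n(\log n)^{-1/4})\ge1/4$.
\end{enumerate}
\end{theorem}

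Next we identify all the initial conditions for which the interface has a scaling limit.

\begin{theorem}\label{iff}
For each $\eps$, start the interface from an arbitrary, possibly random, element of $\mathcal X$, and let $\mu^\eps(dy)=yh_0^\eps(y)dy$. The following are equivalent as $\eps\to0$.
\begin{enumerate}[(a)]
\item The finite-dimensional distributions of $(h^\eps_t(x))_{t>0,\,x\ge0}$ converge.
\item The measures $\mu^\eps$ converge in law in $\mathcal M$ to some $\mu$.
\end{enumerate}
In that case
\[
(h^\eps,W^\eps,\eta^\eps)\xrightarrow{\ \mathcal L\ }(u,W,\eta)\quad\text{in }D\big((0,\infty),C([0,\infty))\big)\times D([0,\infty),\mathcal S')\times\mathbb M,
\]
where $(u,\eta)$ solves \eqref{spde} from $\mu$, and $\mu$ is independent of $W$. If $h^\eps_0$ converges in law in $\mathcal C_\rho$, then (b) holds and the first factor may be replaced by $D([0,\infty),\mathcal C_\rho)$.
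\end{theorem}

The main theorem of \cite{FL} is the case $h_0\sim\Pi$ of the last assertion. In that case we get the following rate, which is optimal by Theorem \ref{lower}(i).

\begin{corollary}\label{stat}
For $a\ge1$ and $\eps\le1/2$, the stationary interface can be coupled with the solution $u$ of \eqref{spde} started from an independent $3$-dimensional Bessel process so that
\[
\PP\Big(\sup_{t,x\in[0,1]}|h_t^\eps(x)-u(t,x)|>C_a\sqrt\eps\log(1/\eps)\Big)\le C_a\eps^a .
\]
\end{corollary}

\begin{corollary}\label{dff}
Consider the same dynamic on $\Z$, without pinning, started from $h_0(x)=x\bmod2$. Let $U=u(1,0)$, where $u$ solves \eqref{spde} on $\R$ from $u_0=0$. Then $t^{-1/4}h_t(0)\to U$ in law, and for every integer $k\ge1$,
\[
\E[h_t(0)^k]=t^{k/4}\,\E[U^k]+O\big(t^{(k-1)/4}\log t\big),\qquad0<\E[U^k]<\infty .
\]
\end{corollary}

The process of \cite{DFF} is $h_{t/2}$. Their lower bound therefore gives the true order, and the growth $t^{1/2}\log t$ of the second moment suggested by their simulations does not persist.

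We now outline the proofs. The wall is handled by the maximum principle for the obstacle problem, as in \cite{NP,Zh}. Since $b$ vanishes unless $h=1$, it is enough to couple the two stochastic convolutions in the uniform norm. The difficulty is that the noise acts only at corners, so its covariance is random and degenerate.

In Section \ref{s:corners} we show that, in a time-averaged sense, an interval of length $\ell$ contains $\ell/4+O(\sqrt\ell)$ corners of each sign, in spite of the wall and out of equilibrium. The starting point is the contraction argument of Bertini and Giacomin \cite{BG}. In Section \ref{s:coupling} we build the dynamic from Brownian motions. Each flip finds its site by descending a dyadic tree, in the spirit of Koml\'os, Major and Tusn\'ady \cite{KMT}, and each binary choice is made by a Skorokhod embedding. Each scale then contributes a bounded variance to the error. There are $O(\log T)$ scales, and the supremum costs a further factor $\sqrt{\log T}$.

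\section{Preliminaries: obstacle problem and a priori bounds}\label{s:prelim}

Constants $c,C$ are universal unless indicated otherwise, and $\|\cdot\|_p$ is the $L^p(\PP)$ norm, with $p\ge2$. We use three standard facts.

\begin{enumerate}[(M1)]
\item Let $X$ be a real or Hilbert-valued martingale with $X_0=0$, continuous bracket $\langle X\rangle$, and jumps bounded by $j$. Then $\|\sup|X|\|_p\le C(\sqrt p\,\|\langle X\rangle_\infty\|_{p/2}^{1/2}+pj)$. This is the Burkholder--Rosenthal inequality in the form of \cite[Theorem 4.1]{Pi}, after discretising time.
\item If $p\ge\log L$, the maximum of at most $L^3$ random variables has $L^p$ norm at most $e^3$ times the largest of their norms.
\item Let $\xi_1,\dots,\xi_n$ be adapted, and suppose that the conditional $L^q$ norm of $\xi_i$ given the past is at most $qa_i$ for all $q\ge2$, with $a_i$ deterministic. Then $\|\sum\xi_i\|_p\le C(n+p)\max a_i$. For martingale differences, $\|\sum\xi_i\|_p\le Cp(\sum a_i^2)^{1/2}$. Both bounds follow by multiplying conditional exponential moments.
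\end{enumerate}

\subsection{The obstacle problem}
We call a smooth function $\psi$ a \emph{barrier} if $\psi\ge0$ and $(\partial_t-\partial_x^2)\psi\ge0$.

\begin{lemma}\label{comp}
Let $w$ be continuous on a compact space-time rectangle. Suppose that $(\partial_t-\partial_x^2)w=\eta_1-\eta_2$ in the interior, where $\eta_1,\eta_2$ are non-negative Radon measures. Let $\psi$ be a barrier. If $w\le\psi$ on the parabolic boundary and $\eta_1$-almost everywhere, then $w\le\psi$ on the rectangle.
\end{lemma}

\begin{proof}
The relatively open set $\{w>\psi\}$ has no $\eta_1$-mass, so $w-\psi$ is a continuous subsolution of the heat equation there. The weak maximum principle shows that this set is empty.
\end{proof}

In particular, let $u_1,u_2$ be solutions driven by the same noise, possibly on different domains, and both continuous on a rectangle. Since $u_1-u_2\le0$ holds $\eta_1$-almost everywhere, and symmetrically,
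\begin{equation}\label{compu}
|u_1-u_2|\le\psi\text{ on the parabolic boundary}\quad\Longrightarrow\quad|u_1-u_2|\le\psi\text{ on the rectangle}.
\end{equation}

On a bounded interval we use \cite[Theorem 1.4]{NP}. It states that for each continuous $\chi$ that vanishes at the endpoints and is non-negative at time $0$, there is a unique $V$ satisfying (i) and (ii) of Definition \ref{def} with $V+\chi\ge0$ and equality $\eta$-almost everywhere.

Now let $D=(0,\infty)$ or $\R$. We have $\E Z(t,x)^2\le C\sqrt t$ and
\begin{equation}\label{Zinc}
\E|Z(t,x)-Z(s,y)|^2\le C(|t-s|^{1/2}+|x-y|),
\end{equation}
and these bounds also hold on a segment. Hence $\Xi=\sup_{t,x}|Z(t,x)|/(1+x^2+2t)$ has Gaussian tails.

\begin{lemma}\label{wp}
Equation \eqref{spde} has a unique solution, and $0\le V\le\Xi(1+x^2+2t)$. If $f_n\to f$ locally uniformly on $(0,\infty)\times\bar D$, then $V_n\to V$ locally uniformly on $[0,\infty)\times\bar D$.
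\end{lemma}

\begin{proof}
Put $\chi=\min(f+Z,t)$. Since $-|Z|\le\chi\le t$, this function extends continuously by $0$ to $t=0$. If $V\ge0$, then $\chi+V=\min(u,t+V)$, so condition (iii) may be stated for $\chi+V$ in place of $u$.

Solve the problem on $D\cap(-n,n)$ with $\chi\cdot\min(1,n-|x|)$ in place of $\chi$. By Lemma \ref{comp}, the solution lies between $0$ and the barrier $\Xi(1+x^2+2t)$. Let $V,V'$ be two solutions with this bound on $[0,T]\times(\bar D\cap[-k,k])$, associated with $\chi,\chi'$. The same lemma gives, on this rectangle,
\[
|V-V'|\le\sup|\chi-\chi'|+2\,\Xi\,(1+k^2+2T)\,e^{t-k}\cosh x .
\]
So the solutions converge locally uniformly as $n\to\infty$. Their measures converge vaguely, and (iii) passes to the limit. The same bound proves the last assertion, because $\min(f_n+Z,t)\to\chi$ locally uniformly up to $t=0$. For uniqueness, apply Lemma \ref{comp} to the difference of two solutions on large rectangles, with the barrier $\delta e^{\rho^2t}\cosh(\rho x)$, where $\rho$ exceeds their growth rates, and let $\delta\to0$.
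\end{proof}

\subsection{The dynamic on a segment}\label{s:segment}
From here until the end of Section \ref{s:coupling}, $L\ge8$ is a power of two, and the interface lives on $\{0,\dots,L\}$ with both ends pinned at $0$. Times lie in $[0,L]$. The initial condition is deterministic and $H=[h_0]_L\ge1$. Sums over $y$ run over $0<y<L$, and $c^\pm(0)=0$.

Let $K_r$ be the kernel of $P_r=e^{r\Delta}$ on $\Z$. We extend functions on the segment to odd $2L$-periodic functions, on which $P_r$ acts by the Dirichlet kernel $g_r(x,y)$. The following bounds are checked in Appendix \ref{app}. For $r\le L$ and $x,y\in[0,L]$, with $y$ an integer,
\begin{align}
|\nabla^mg_r(x,y)|&\le C(1+r)^{-(m+1)/2}e^{-|x-y|/\sqrt{1+r}}&&(m\le3),\label{k1}\\
|g_r(x,y)-G_r(x,y)|&\le Cr^{-3/2}e^{-|x-y|/\sqrt r}&&(r\ge1),\label{k2}\\
|P_rh_0(x)-\sP_rh_0(x)|&\le C.\label{k3}
\end{align}
In \eqref{k1} the gradients may act on either variable, and the bound holds for $K_r(x-y)$ for all $r,x,y$. The bound \eqref{k3} also holds on the half-line, for all $r$.

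By \eqref{semi}, $h_t=P_{t-s}h_s+z_{s,t}+v_{s,t}$, where
\[
z_{s,t}(x)=\sum_y\int_s^tg_{t-r}(x,y)\,dM_r(y),\qquad v_{s,t}(x)=2\sum_y\int_s^tg_{t-r}(x,y)\,b_r(y)\,dr\ge0 .
\]
Define
\[
\Omega(r)=\sup_{0\le t-s\le r}\max_x\big(|z_{s,t}(x)|+v_{s,t}(x)\big),\qquad\Gamma_r=\sup_{s\le L}\max_x|\nabla P_rh_s(x)|\le1 .
\]

\begin{lemma}\label{apriori}
For $p\ge\log L$ we have $\|\Omega(r)\|_p\le C(p+\sqrt p\,r^{1/4})$. For $p\ge\log L+H^2$ we have $\|\Gamma_r\|_p\le C\sqrt p\,(1+r)^{-1/4}$.
\end{lemma}

\begin{proof}
The variable $z_{s,t}(x)$ is the terminal value of a martingale with jumps at most $2$ and bracket at most $C\sqrt{t-s}$. So (M1) and (M2) give the first bound for $z$ at integer times. For other times use
\[
z_{s,t}=z_{\lfloor s\rfloor,t}-P_{t-s}z_{\lfloor s\rfloor,s},\qquad z_{n,t}=P_{t-\lfloor t\rfloor}z_{n,\lfloor t\rfloor}+z_{\lfloor t\rfloor,t}.
\]
Here $|z_{\lfloor t\rfloor,t}|\le C(1+N)$, where $N$ is the largest number of flips at one site during an interval $[n,n+1]$, and $\|N\|_p\le Cp$.

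Next, $v=v_{s,\cdot}$ solves $\partial_tv=\Delta v+2b$ and starts from $0$. Let $m=1+\sup_{s\le r\le t}\max_x|z_{s,r}(x)|$. Where $b=1$ we have $h=1$, hence $v\le m$ because $P_{r-s}h_s\ge0$. So $\sum_x(v-m)_+^2$ is non-increasing on $[s,t]$, and $v_{s,t}\le m$. This proves the first bound.

For the second, put $r_k=2^k(1+r)$ and $s_k=(s+1+r-r_k)_+$. Then
\[
P_rh_s=P_{r+s}h_0+\sum_{k\ge0:\,s_k>0}P_{r_k-1}\big(z_{s_{k+1},s_k}+v_{s_{k+1},s_k}\big),\qquad s_k-s_{k+1}\le r_k .
\]
The extension of $h_0$ has H\"older seminorm at most $2H$, so \eqref{k1} gives
\[
\Gamma_r\le CH(1+r)^{-1/4}+C\sum_kr_k^{-1/2}\,\Omega(r_k).
\]
With $\theta=\sqrt p(1+r)^{-1/4}$, this yields $\|\Gamma_r\|_p\le C(\theta+\theta^2)$. We conclude using $\Gamma_r\le1$.
\end{proof}

\section{The number of corners in an interval}\label{s:corners}

A \emph{dyadic interval} is a set $I=\{i\ell,\dots,(i+1)\ell-1\}\subset\{0,\dots,L-1\}$ whose length $\ell$ is a power of two. Let $A_I^\pm(t)=\sum_{x\in I}c_t^\pm(x)$. This section is devoted to the following estimate.

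\begin{proposition}\label{corners}
Let $p\ge\log L+H^2$. For every dyadic interval $I$ of length $\ell$ and every interval $J\subset[0,L]$ of length at most $\ell^2$,
\[
\Big\|\int_J\big(A_I^\pm(t)-\ell/4\big)^2dt\Big\|_p\le C\ell^3m_\ell,\qquad m_\ell=\min\big(\ell,\ 1+p\,(p/\ell)^{1/8}\big).
\]
\end{proposition}

The bound $C\ell^4$ is trivial, so we only need the second term of the minimum, and only for $\ell\ge p$. Call $I$ \emph{interior} if $1\le i\le L/\ell-2$. Every dyadic interval is a disjoint union of at most two singletons and of interior dyadic intervals, with at most two of each length. For a piece of length $\ell'$, cut $J$ into at most $(\ell/\ell')^2$ parts. The interior case then bounds its contribution in $L^{2p}(\PP;L^2(J))$ by
\[
C\ell\sqrt{\ell'}\,\big(1+p(p/\ell')^{1/8}\big)^{1/2}.
\]
These bounds sum geometrically over $\ell'\le\ell$. We may therefore assume that $I$ is interior and that $\ell\ge p$.

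\subsection{Contacts with the wall}
Define
\[
\phi(y)=\min\Big(1,\frac y\ell,\frac{L-y}\ell\Big)\,e^{-\dist(y,I)/2\ell},\qquad B_s=\sum_y\phi(y)b_s(y).
\]
The weight $\phi$ equals $1$ on $I$ and vanishes at $0$ and $L$. It satisfies $\sum\phi\le C\ell$ and $\sum|\Delta\phi|\le C/\ell$. Testing $\partial_tv=\Delta v+2b$ against $\phi$ gives $\int_s^tB_r\,dr\le C\ell\,\Omega(2\ell^2)$ whenever $t-s\le2\ell^2$. By Lemma \ref{apriori} and $\ell\ge p$,
\begin{equation}\label{mass}
\Big\|\int_s^tB_r\,dr\Big\|_{2p}\le C\sqrt p\,\ell^{3/2}\qquad(t-s\le2\ell^2).
\end{equation}

\subsection{A renewal equation}
Let $\sigma=\nabla h$ and $Q_t=\sum_{x\in I}\sigma_t(x-1)\sigma_t(x)$, so that $I$ contains $(\ell-Q_t)/2$ corners. Put $Y_{r,s}=\nabla P_rh_s$. With gradients acting on $x$, define
\begin{align*}
\alpha_{r,s}(y)&=\sum_{x\in I}\big[Y_{r,s}(x-1)\nabla g_r(x,y)+Y_{r,s}(x)\nabla g_r(x-1,y)\big],\\
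\kappa_r(y)&=\sum_{x\in I}\nabla g_r(x-1,y)\nabla g_r(x,y),\qquad k(r)=\sum_{z\in\Z}\nabla K_r(z-1)\nabla K_r(z).
\end{align*}
We choose the memory length $\tau=\ell^{3/2}p^{1/2}\in[\ell,\ell^2]$. Fix $t$ and let $t_0=(t-\tau)_+$. Apply It\^o's formula on $[t_0,t]$ to
\[
F_s=\sum_{x\in I}Y_{t-s,s}(x-1)Y_{t-s,s}(x),
\]
which satisfies $F_t=Q_t$. The bracket of $M(y)$ grows at rate $2-2\sigma(y-1)\sigma(y)-4b(y)$. Therefore
\begin{equation}\label{ito}
Q_t=F_{t_0}+\mathcal R_t+\sum_y\int_{t_0}^t\Big[2\alpha_{t-s,s}(y)b_s(y)+\kappa_{t-s}(y)\big(2-2\sigma_s(y-1)\sigma_s(y)-4b_s(y)\big)\Big]ds,
\end{equation}
where
\[
\mathcal R_t=\sum_y\int_{t_0}^t\Big[\alpha_{t-s,s-}(y)\,dM_s(y)+4\kappa_{t-s}(y)\,d(M^++M^-)_s(y)\Big].
\]
Part (a) of the next lemma is the cancellation discovered in \cite{BG}.

\begin{lemma}\label{kern}
The following bounds hold deterministically, with $r\le\ell^2\wedge L$ in (b) and (c).
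\begin{enumerate}[(a)]
\item $|k(r)|\le C(1+r)^{-3/2}$, $\int_0^\infty k=0$ and $\int_0^\infty|k|\le1/\pi$.
\item $\sum_y|\kappa_r(y)-k(r)1_I(y)|\le C(1+r)^{-1}$.
\item $|\alpha_{r,s}(y)|\le C\,\Gamma_r(1+r)^{-1/2}\phi(y)$.
\item $\int_0^{\ell^2\wedge L}\sum_y\big(\alpha_{r,s}(y)^2+\kappa_r(y)^2\big)\,dr\le C\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first bound follows from \eqref{k1}. With $\omega(\theta)=2-2\cos\theta$, Parseval's identity gives
\[
k(r)=\frac1{2\pi}\int_{-\pi}^\pi\omega(\theta)e^{-2r\omega(\theta)}\cos\theta\,d\theta .
\]
Hence $\int k=\frac1{4\pi}\int\cos\theta\,d\theta=0$ and $\int|k|\le\frac1{4\pi}\int|\cos\theta|\,d\theta=1/\pi$.

(b) By \eqref{k1}, $\sum_{0\le x\le L}\sum_{y\notin(0,L)}|\nabla K_r(x-y)|\le C$, and $|\nabla g_r|+|\nabla K_r|\le C(1+r)^{-1}$. So replacing $g_r(x,y)$ by $K_r(x-y)$, and letting $y$ range over $\Z$, changes $\kappa_r$ by $O((1+r)^{-1})$ in $\ell^1$. After this replacement the sum is at most $2\sum_z|z|\,|\nabla K_r(z-1)\nabla K_r(z)|\le C(1+r)^{-1}$.

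(c) We bound the sum of $|\nabla g_r(x,y)|$ over $x\in I\cup(I-1)$. Let $d=\dist(y,I)$, and note that $\sqrt{1+r}\le\sqrt2\,\ell$. By \eqref{k1} the sum is at most $C(1+r)^{-1/2}e^{-d/2\ell}$, which suffices if $\ell/2\le y\le L-\ell/2$. If $y<\ell/2$, then $d\ge\ell/2$. Using $g_r(x,0)=0$ and \eqref{k1} with $m=2$, the sum is at most
\[
Cy(1+r)^{-1}e^{-d/\sqrt{1+r}}\le C(1+r)^{-1/2}\,\frac y\ell\,e^{-d/2\ell}.
\]
The other end is symmetric.

(d) By \eqref{k1}, $\sum_y\kappa_r(y)^2\le C\ell(1+r)^{-3}$. Write $Y=Y_{r,s}$. Summation by parts gives $\alpha_{r,s}(y)=\sum_xg_r(x,y)e(x)$. Here $e(x)=-\nabla Y(x-2)-\nabla Y(x)$ if $x\pm1\in I$, $|e|\le4$ at four further sites, and $e=0$ elsewhere. As $P_r$ contracts $\ell^2$,
\[
\sum_y\alpha_{r,s}(y)^2\le C\sum_{\dist(x,I)\le2}|\nabla Y(x)|^2+C(1+r)^{-1/2}.
\]
The last term has integral at most $C\ell$. For the first, use $|Y|\le1$ and
\[
(\partial_r-\Delta)Y^2(x)=-|\nabla Y(x)|^2-|\nabla Y(x-1)|^2 .
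\]
Test this identity against a tent function $\zeta\ge0$ on $\Z$ that is at least $1$ within distance $2$ of $I$ and satisfies $\sum\zeta\le C\ell$ and $\sum|\Delta\zeta|\le C/\ell$. Integration over $r\le\ell^2$ gives the bound $\sum\zeta+\ell^2\sum|\Delta\zeta|\le C\ell$.
\end{proof}

\subsection{Proof of Proposition \ref{corners}}
We insert Lemma \ref{kern} in \eqref{ito}. By (a), $|\int_0^{t\wedge\tau}k|\le C(1+t\wedge\tau)^{-1/2}$. The error from (b) is at most $C\log(2\ell)\le C\ell(1+\tau)^{-1/2}$. Since $|Q_t|\le\ell$, we may truncate each error term at $\ell$. We obtain
\begin{equation}\label{renew}
|Q_t|\le2\int_0^{t}|k(r)|\,|Q_{t-r}|\,dr+C(E^1_t+E^2_t+E^3_t),
\end{equation}
where
\begin{gather*}
E^1_t=\ell\,\Gamma_{t\wedge\tau}^2+\ell(1+t\wedge\tau)^{-1/2},\qquad E^2_t=\min(\ell,|\mathcal R_t|),\\
E^3_t=\min\Big(\ell,\int_0^{t\wedge\tau}\big((1+r)^{-1/2}\Gamma_r+|k(r)|\big)B_{t-r}\,dr\Big).
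\end{gather*}

\emph{The first term.} Lemma \ref{apriori} gives $\|E_t^1\|_{2p}\le C\ell\min(1,p(1+t\wedge\tau)^{-1/2})$. Hence
\[
\Big\|\int_J(E^1_t)^2dt\Big\|_p\le C\ell^2p^2\Big(1+\log\frac\tau{p^2}+\frac{\ell^2}\tau\Big)\le C\ell^3p\,(p/\ell)^{1/2}.
\]

\emph{The second term.} Cut $J$ into $n\le2\ell^2/\tau$ consecutive intervals $J_i$ of length $\tau$, the last one possibly shorter. Let $\xi_i=\int_{J_i}(E_t^2)^2dt$. The function $(\mathcal R_t)_{t\in J_i}$ is the terminal value of an $L^2(J_i)$-valued martingale, which starts at time $(\inf J_i-\tau)_+$ and ends at time $\sup J_i$. By Lemma \ref{kern}(d), its bracket is at most $C\ell\tau$ and its jumps are at most $C\sqrt\ell$.

Condition on the past at the starting time. By (M1), the conditional $L^q$ norm of $\xi_i$ is at most $C(q\ell\tau+q^2\ell)\le Cq\ell\tau$ for $q\le\tau$. For $q\ge\tau$ the same bound holds because $\xi_i\le\ell^2\tau$. We apply (M3) separately to even and odd $i$ and get
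\[
\Big\|\int_J(E^2_t)^2dt\Big\|_p\le C\ell\tau(n+p)\le C\ell^3\big(1+p\,(p/\ell)^{1/2}\big).
\]

\emph{The third term.} We use $(E^3)^2\le\ell E^3$ and integrate over $t$ first. H\"older's inequality, Lemma \ref{apriori} and \eqref{mass} give
\[
\Big\|\int_J(E^3_t)^2dt\Big\|_p\le C\ell\cdot\sqrt p\,\tau^{1/4}\cdot\sqrt p\,\ell^{3/2}=C\ell^3p\,(p/\ell)^{1/8}.
\]

\emph{Conclusion.} Let $\Phi<\infty$ be the supremum of the $L^{2p}(\PP;L^2(J))$ norm of $Q$ over all admissible $J$. By \eqref{renew} and Minkowski's inequality,
\[
\Phi\le\frac2\pi\,\Phi+C\ell^{3/2}\big(1+p(p/\ell)^{1/8}\big)^{1/2}.
\]
Since $2/\pi<1$, this bounds $\Phi$. Local minima and maxima alternate, so
\[
|A_I^\pm-\ell/4|\le|Q|/4+1+\sum_{y\in I}b(y).
\]
The square of the last sum is at most $\ell B$. By \eqref{mass}, its contribution is at most $C\sqrt p\,\ell^{5/2}\le C\ell^3$. \qed

\section{Coupling with a cylindrical Wiener process}\label{s:coupling}

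We remain on the segment. In this section $Z$ and $u$ refer to $D=(0,L)$ and $u_0=h_0$.

\begin{proposition}\label{segment}
There is a coupling of $h$ and $W$ such that, for all $p\ge\log L$,
\[
\Big\|\sup_{t,x\in[0,L]}\big(|z_{0,t}(x)-Z(t,x)|+|h_t(x)-u(t,x)|\big)\Big\|_p\le C(p+H\sqrt p).
\]
\end{proposition}

\subsection{Construction}
The construction uses two copies of the dyadic tree, one for each sign. We omit the sign from $A_I$ and from the other objects attached to a tree. Let $I_0=\{0,\dots,L-1\}$ be the root. For $I$ of length $\ell\ge2$, with halves $I'$ and $I''$, put
\[
\delta_I=|A_{I'}-\ell/8|+|A_{I''}-\ell/8|\le\ell,\qquad w_I=A_{I'}/A_I\quad(\text{if }A_I>0).
\]
Call $I$ \emph{balanced} if $\delta_I\le\ell/16$. In that case define $\gamma_I>0$ by
\begin{equation}\label{gamma}
\gamma_I^2\,w_I(1-w_I)A_I=\ell/16 .
\end{equation}
Since $A_{I'},A_{I''}\in[\ell/16,3\ell/16]$, we then have $|w_I-\frac12|+|\gamma_I-1|\le C\delta_I/\ell$.

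For such an $I$, divide time into the \emph{blocks} $(j\ell^2,(j+1)\ell^2]$, $j\ge0$. Attach to each block a standard Brownian motion $\beta_{I,j}$ and a pointer $\Theta_{I,j}$, initially at $0$. All these Brownian motions are independent. The interface evolves by the following rules, where $j$ denotes the current block.
\begin{enumerate}[1.]
\item A flip of a given sign is triggered at rate $A_{I_0}$, using independent randomness. Its site is found by descending the tree of that sign from the root.
\item Suppose that the descent reaches a balanced $I$. Advance $\Theta_{I,j}$ until the increment of $\beta_{I,j}$ first hits $\gamma_I(1-w_I)$ or $-\gamma_Iw_I$. Move to $I'$ in the first case and to $I''$ in the second.
\item If the descent reaches an unbalanced $I$, move to $I'$ with probability $w_I$, using an independent coin, and to $I''$ otherwise.
\item While $I$ is unbalanced, $\Theta_{I,j}$ advances continuously at speed $\ell/16$.
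\end{enumerate}

Let $\mathcal F_s$ be generated by all the randomness read up to time $s$. By the strong Markov property, the unread increments of the $\beta_{I,j}$ are independent Brownian motions, independent of $\mathcal F_s$. Each step of the descent chooses $I'$ with probability $w_I$. These probabilities telescope, so a flip of sign $\pm$ occurs at $x$ at rate $c^\pm(x)$. Thus $h$ has the correct law.

For the chosen sign, put $M_I=\sum_{y\in I}M^\pm(y)$ and $X_I=\frac12(M_{I'}-M_{I''})$. Define $\hat X_I$ and $\tilde X_I$, starting from $0$, by their increments in block $j$:
\[
\hat X_I(s)-\hat X_I(j\ell^2)=\beta_{I,j}(\Theta_{I,j}(s)),\qquad\tilde X_I(s)-\tilde X_I(j\ell^2)=\beta_{I,j}\big(\ell(s-j\ell^2)/16\big).
\]
The mean exit time in rule 2 is $\gamma_I^2w_I(1-w_I)$. By \eqref{gamma} and rule 4, $\hat X_I$ is an $\mathcal F$-martingale with bracket $\ell s/16$, and $\Theta_{I,j}(s)-\ell(s-j\ell^2)/16$ is a martingale during block $j$.

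The $\tilde X_I$ are independent Brownian motions of variance $\ell/16$. For each sign, add an independent Brownian motion $\tilde M_{I_0}$ of variance $L/4$. Define $\tilde M^\pm(y)$, $y\in I_0$, by inverting the relations $\frac12(\tilde M_{I'}-\tilde M_{I''})=\tilde X_I$. By orthogonality of the Haar basis, these are independent Brownian motions of variance $1/4$. Using further independent randomness, we can therefore choose a cylindrical Wiener process $W$ with
\[
\sqrt2\,W_s(1_{[y,y+1)})=2\big(\tilde M_s^+(y)-\tilde M_s^-(y)\big),\qquad y\in I_0 .
\]

\subsection{Haar expansion of the error}
Fix $t\le L$ and a site $x$. Write $r=t-s$ and $d_I=\dist(x,I)$, and put
\[
f_I(s)=\frac2\ell\Big(\sum_{y\in I'}-\sum_{y\in I''}\Big)g_{r}(x,y),\qquad f_0(s)=\frac1L\sum_yg_r(x,y).
\]
For each sign,
\begin{multline}\label{haar}
\sum_{y\in I_0}\int_0^tg_{r}(x,y)\,d(M^\pm-\tilde M^\pm)_s(y)\\
=\int_0^tf_0\,d(M_{I_0}-\tilde M_{I_0})+\sum_I\int_0^tf_I\,d(X_I-\hat X_I)+\sum_I\int_0^tf_I\,d(\hat X_I-\tilde X_I).
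\end{multline}
Since $f_0\le1/L$ and $t\le L$, (M1) bounds the $L^p$ norm of the first term by $Cp$.

We have $|f_I|\le2/\ell$. Pairing $y\in I'$ with $y+\ell/2$ and using \eqref{k1} also gives $|f_I|\le C\ell/(1+r+d_I^2)$. In the same way, since $\partial_rg=\Delta g$,
\[
|f_I'|\le C\min\Big(\frac1{\ell(1+r)},\ \frac\ell{(1+r+d_I^2)^2}\Big).
\]
Let $J$ be a block intersected with $[0,t]$, and let $r_J=t-\sup J$. Distinguishing whether $r_J+d_I^2\ge\ell^2$ or not, we find
\begin{equation}\label{fI}
|f_I(s)|\le\frac{C\ell}{\ell^2+d_I^2+r},\qquad|f_I|_J:=\sup_J|f_I|+\int_J|f_I'|\le\frac{C\ell\log(2\ell)}{\ell^2+d_I^2+r_J}.
\end{equation}

\begin{lemma}\label{err1}
For $p\ge\log L$, $\big\|\sum_I\int_0^tf_I\,d(X_I-\hat X_I)\big\|_p\le C(p+H\sqrt p)$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the martingale obtained by varying the upper limit of integration. When a flip of the chosen sign occurs at $y\in I$, the process $X_I$ jumps by $\pm\frac12$. The jump of $\hat X_I$ is correspondingly $\gamma_I(1-w_I)$ or $-\gamma_Iw_I$ if $I$ is balanced, and $0$ otherwise. In both cases the two jumps differ by at most $C\delta_I/\ell$. In particular the jumps of $\mathcal E$ are bounded by $C\sum_\ell1/\ell\le C$.

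The continuous martingale parts of the $\hat X_I$ are orthogonal. They are active only when $I$ is unbalanced, and then their bracket grows at rate $\ell/16\le C\delta_I^2/\ell$. Put $\varrho=\sqrt{1+r}+|x-y|$. By \eqref{fI},
\[
\frac{d\langle\mathcal E\rangle_s}{ds}\le C\sum_{y\in I_0}\Big(\sum_{I\ni y}\frac{|f_I|\,\delta_I}\ell\Big)^2\le C\sum_{y\in I_0}\Big(\sum_{I\ni y}\frac{\delta_I}{(\ell+\varrho)^2}\Big)^2 .
\]
Apply the Cauchy--Schwarz inequality with the weights $\min(\ell/\varrho,\varrho/\ell)^{1/2}$, whose sum over dyadic $\ell$ is bounded. This gives
\[
\frac{d\langle\mathcal E\rangle_s}{ds}\le C\sum_I\delta_I^2\sum_{y\in I}\frac{\max(\ell/\varrho,\varrho/\ell)^{1/2}}{(\ell+\varrho)^4}\le C\sum_I\frac{\ell^{1/2}\,\delta_I^2}{(\ell+d_I+\sqrt r)^{7/2}} .
\]
For the last step, $\varrho$ is comparable to $\ell+d_I+\sqrt r$ when $d_I+\sqrt r\ge\ell$. Otherwise $\varrho\le C\ell$, and we use $\sum_{y\in I}\varrho^{-1/2}\le C\ell^{1/2}$.

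Now integrate over blocks, and apply Proposition \ref{corners} to $I'$ and $I''$ with the exponent $\bar p=p+H^2$. The series $\sum_{i,j\ge0}(1+i+\sqrt j)^{-7/2}$ converges, so
\[
\|\langle\mathcal E\rangle_t\|_{\bar p}\le C\sum_{\ell\text{ dyadic}}m_\ell\le C\sum_{\ell\le\bar p}\ell+C\sum_{\bar p<\ell\le L}\big(1+\bar p(\bar p/\ell)^{1/8}\big)\le C\bar p .
\]
By (M1), $\|\mathcal E_t\|_p\le C(\sqrt{p\bar p}+p)$.
\end{proof}

\begin{lemma}\label{err2}
For each dyadic $\ell\ge2$, $\big\|\sum_{|I|=\ell}\int_0^tf_I\,d(\hat X_I-\tilde X_I)\big\|_p\le Cp\,\ell^{-1/4}\log^3(2\ell)$.
\end{lemma}

\begin{proof}
Let $t_1$ be the largest multiple of $\ell^2$ not exceeding $(t-\ell^8)_+$.

On $[0,t_1]$ we treat $\hat X$ and $\tilde X$ separately. The $\hat X_I$ with $|I|=\ell$ have no common jumps, hence are orthogonal. By \eqref{fI}, each of the two sums has bracket at most
\[
\frac\ell{16}\int_0^{t_1}\sum_{|I|=\ell}f_I^2\,ds\le C\ell^2\int_{\ell^8}^\infty r^{-3/2}dr\le C\ell^{-2},
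\]
and jumps at most $C/\ell$. So this part has norm at most $Cp/\ell$.

On $(t_1,t]$ we fix $I$ and let $\xi_j$ be the integral over block $j$. Put $\mathcal G_j=\mathcal F_{j\ell^2}\vee\sigma(\beta_{I,i}:i<j)$. The unread parts of the $\beta_{I,i}$ with $i<j$ are never used again, and $\beta_{I,j}$ is independent of $\mathcal G_j$. Hence $\xi_j$ is $\mathcal G_{j+1}$-measurable and $\E[\xi_j\mid\mathcal G_j]=0$.

We now condition on $\mathcal G_j$. Let $\Lambda$ be the supremum of $|\Theta_{I,j}(s)-\ell(s-j\ell^2)/16|$ over the block. This martingale jumps at rate at most $\ell$. Its jumps are Brownian exit times from intervals of bounded length, so they have a uniform exponential moment. The exponential supermartingale inequality gives $\PP(\Lambda>\theta\ell^{3/2})\le Ce^{-c\theta}$. Next, let
\[
\Upsilon=\sup_{0\le a\le\ell^3,\ a'\ge0}\big(|\beta_{I,j}(a)-\beta_{I,j}(a')|-\ell^{-3/4}|a-a'|\big).
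\]
For fixed $a$, the supremum over $a'$ exceeds $\theta\ell^{3/4}$ with probability at most $4e^{-2\theta}$, by the law of the maximum of a Brownian motion with drift. A union bound over integers $a$, together with the oscillations on unit intervals, gives $\|\Upsilon\|_q\le C\ell^{3/4}(q+\log\ell)$.

Throughout the block, the increments of $\hat X_I$ and $\tilde X_I$ differ by at most $\Upsilon+\ell^{-3/4}\Lambda$. After an integration by parts, the conditional $L^q$ norm of $\xi_j$ is thus at most $Cq\,\ell^{3/4}\log(2\ell)\,|f_I|_J$. There are at most $\ell^6+1$ blocks in $(t_1,t]$, so \eqref{fI} gives
\[
\Big(\sum_J|f_I|_J^2\Big)^{1/2}\le C\log(2\ell)\min\Big(\frac1{\ell+d_I},\frac{\ell^4}{d_I^2}\Big).
\]
The sum of this bound over $|I|=\ell$ is at most $C\ell^{-1}\log^2(2\ell)$. We conclude with (M3).
\end{proof}

\subsection{Proof of Proposition \ref{segment}}
The bounds of Lemma \ref{err2} are summable over dyadic $\ell$. So the left-hand side of \eqref{haar} has norm at most $C(p+H\sqrt p)$. The difference between $Z(t,x)$ and $2\sum_y\int g_{t-s}(x,y)\,d(\tilde M^+-\tilde M^-)_s(y)$ is a centred Gaussian variable. By \eqref{k2} its variance is
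\[
2\int_0^t\!\int_0^L\big(G_r(x,y)-g_r(x,\lfloor y\rfloor)\big)^2dy\,dr\le C\int_0^1r^{-1/2}dr+C\int_1^\infty r^{-3/2}dr\le C .
\]
With (M2), this proves the bound on $z_{0,t}(x)-Z(t,x)$ over integers $t,x$.

We extend it to all $t,x$. By \eqref{Zinc}, the oscillation of $Z$ on a unit square has norm at most $C\sqrt p$. The oscillation of $z_{0,\cdot}$ on $[n,n+1]\times[x,x+1]$ is at most $C\max|\nabla z_{0,n}|+C\Omega(1)$. This has norm at most $Cp$, by (M1), (M2) and $\int_0^L\sum_y|\nabla g_r(x,y)|^2dr\le C$. A last use of (M2) gives the bound on $z-Z$.

It remains to treat the wall. Let $\tilde\eta=2\sum_yb_t(y)\delta_y(dx)\,dt$, and let
\[
\tilde v(t,x)=2\sum_y\int_0^tG_{t-s}(x,y)\,b_s(y)\,ds .
\]
This function is continuous, vanishes on the parabolic boundary, and satisfies $(\partial_t-\partial_x^2)\tilde v=\tilde\eta$. Since $0\le b\le1$, \eqref{k2} gives
\[
|\tilde v-v_{0,\cdot}|\le C\int_0^1r^{-1/2}dr+C\int_1^Lr^{-1}dr\le C\log L .
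\]
Set $\tilde u=\sP_th_0+Z+\tilde v$ and $\delta=\sup_{[0,L]^2}|\tilde u-h|$. By the above and \eqref{k3}, $\|\delta\|_p\le C(p+H\sqrt p)$.

The function $\tilde u-u=\tilde v-V$ vanishes on the parabolic boundary. We have $h=1$ $\tilde\eta$-almost everywhere, and there $\tilde u-u\le1+\delta$. We have $u=0$ $\eta$-almost everywhere, and there $u-\tilde u\le\delta$. Lemma \ref{comp}, applied twice with a constant barrier, gives $|\tilde u-u|\le1+\delta$. Hence $|h-u|\le1+2\delta$. \qed

\section{Proof of the main results}\label{s:main}

\subsection{From the segment to the half-line}
We return to the interface $h$ on $\N$. For $T\ge3$ put $\lambda=\sqrt{\log T/T}\le1$, so that $\lambda R=\lambda^2T=\log T$.

\begin{lemma}\label{loc}
Let $n'\le n$ be integers and let $L\ge\max(2n,T)$. Let $h'$ be the interface on $\{0,\dots,L\}$, started from a path that agrees with $h_0$ on $[0,n]$. There is a coupling under which $h=h'$ on $[0,T]\times[0,n']$, except with probability at most $2L^2T^2e^{-\lambda(n-n')}$.
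\end{lemma}

\begin{proof}
We use the basic coupling, as in \cite{DFF}. Each site carries two rate-one clocks, shared by both interfaces. When the first rings, $h(x)$ becomes $\min h(x\pm1)+1$. When the second rings, it becomes the larger of $\max h(x\pm1)-1$ and $x\bmod2$. This produces the rates $c^\pm$.

Let $d=|h-h'|$. Sorting a pair of numbers contracts the $\ell^1$ distance, so the drift of $d(x)$ is at most $\Delta d(x)$ for $0<x<L$. Also $d(0)=0$, $d\le L$ on $[0,L]$, and $\Delta e^{-\lambda x}\le2\lambda^2e^{-\lambda x}$. After a summation by parts, we see that
\[
e^{-2\lambda^2t}\sum_{0<x<L}e^{-\lambda x}d_t(x)+(T-t)Le^{-\lambda n}
\]
is a non-negative supermartingale on $[0,T]$. It starts below $2L^2e^{-\lambda n}$. A discrepancy in $[0,n']$ makes it at least $T^{-2}e^{-\lambda n'}$. The maximal inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
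Let $n=\lfloor(a+5)R\rfloor$. Let $L$ be the least power of two that is at least $\max(2n,T,8)$, so $L\le C_aT$. Define $h_0'(x)$ to be $h_0(x)$ on $[0,n]$, $h_0(2n-x)$ on $[n,2n]$, and $x\bmod2$ on $[2n,L]$. Then $[h_0']_L\le3H$.

Glue the coupling of $(h,h')$ from Lemma \ref{loc}, with $n'=\lceil R\rceil$, to the coupling of $(h',W)$ from Proposition \ref{segment}. Extend $W$ independently to the half-line. Let $u'$ be the solution on the segment. We compare $h$ with $u$ on $[0,T]\times[0,R]$ in three steps.

First, $h=h'$ there, except with probability $C_aT^{-a}$.

Second, take $p=a\log L$ in Proposition \ref{segment}. By Markov's inequality, $|h'-u'|\le C_a(\log T+H\sqrt{\log T})$, except with probability $T^{-a}$.

Third, let $N=L+\sup_{t\le T}u(t,L)$. Since $\sP_th_0(x)\le x$, Lemma \ref{wp} gives $\E N\le C_aT^2$. Apply \eqref{compu} on $[0,T]\times[0,L]$ with the barrier $Ne^{\lambda(x-n)+\lambda^2t}$. For $x\le R$ it gives $|u-u'|\le CNT^{-a-3}$, which is at most $1$ except with probability $C_aT^{-a}$.
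\end{proof}

\subsection{Lower bounds}
\begin{proof}[Proof of Theorem \ref{lower}]
Every path in $\mathcal X$ satisfies $h(n)\le n$. On the other hand, $V(t,\cdot)\ge\sP_{t-s}V(s,\cdot)$, because $\eta\ge0$. Hence
\[
u(t,\cdot)\ge\sP_{t-s}u(s,\cdot)+Z_{s,t},\qquad Z_{s,t}=Z(t,\cdot)-\sP_{t-s}Z(s,\cdot).
\]

(i) Let $n=\lceil c\log T\rceil$. The variables $Z_{jn^2,(j+1)n^2}(n)$, $j\ge0$, are independent centred Gaussians. By scaling, their variance is $c_0n$ for a universal $c_0>0$. Each exceeds $2n$ with probability at least $e^{-Cn}$, which is at least $T^{-1/2}$ if $c$ is small and $T$ is large. There are $\lfloor T/n^2\rfloor$ of them before time $T$. So with probability tending to one, $u(t,n)\ge2n$ for some $t\le T$, and then $S\ge n$.

(ii) Take $h_0(x)=x$ on $[0,2n]$ and $h_0(x)=2n+(x\bmod2)$ afterwards. Then $[h_0]_\infty^2\le2n+1$. At time $t=n^2/(8\log n)$,
\[
n-\sP_th_0(n)\le\int_{2n}^\infty yG_t(n,y)\,dy\le C/n .
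\]
Thus $u(t,n)-h_t(n)\ge Z(t,n)-C/n$. The variable $Z(t,n)$ has standard deviation at least $ct^{1/4}$, and exceeds half its standard deviation with probability more than $1/4$.
\end{proof}

\subsection{Convergence from arbitrary initial conditions}
\begin{proof}[Proof of Theorem \ref{iff}]
We first assume (b). By Skorokhod's representation theorem and conditioning, we may suppose that the initial conditions are deterministic and that $\mu^\eps\to\mu$ in $\mathcal M$. Fix $T_0\ge1$. We use the coupling of Theorem \ref{strong} with $a=1$ and $T=T_0\eps^{-2}$, and rescale it. Let $u^\eps=\sP_th_0^\eps+Z+V^\eps$ be the resulting solution from $h_0^\eps$. Put $R_\eps=\eps R$, which is of order $|\log\eps|^{1/2}$. Constants may now depend on $T_0$ and on the initial conditions, and convergence is in probability.

\emph{Step 1: the interface.} Let $m=\max_{[0,6R_\eps]}h^\eps_0$. The function $h_0^\eps$ is $\eps^{-1/2}$-Lipschitz and vanishes at $0$. So it is at least $m/2$ on an interval of length $m\sqrt\eps/2$, to the left of the maximum, on which $y\ge m\sqrt\eps/2$. For small $\theta>0$ this gives
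\[
\eps m^3/8\le\mu^\eps([0,6R_\eps])\le e^{36\theta R_\eps^2}\int e^{-\theta y^2}\mu^\eps(dy)\le C\eps^{-1/4}.
\]
The unscaled path is $1$-Lipschitz, so $H^2\le\eps^{-1/2}m$. It follows that $\sqrt\eps H\le C\eps^{1/24}$, and therefore
\begin{equation}\label{close}
\sup_{t\le T_0,\ x\le R_\eps}|h^\eps_t(x)-u^\eps(t,x)|\to0 .
\end{equation}
The kernel $G_t(x,y)/y$ is continuous and has Gaussian decay in $y$, locally uniformly in $t>0$ and $x$. Hence $\sP_th_0^\eps\to f$ locally uniformly for $t>0$. By Lemma \ref{wp}, $V^\eps-V\to0$ locally uniformly for $t\ge0$, where $u=f+Z+V$ is driven by the same $W$. So $h^\eps-u\to0$ locally uniformly for $0<t\le T_0$.

\emph{Step 2: the noise and the reflection measure.} Let $\varphi\in C_c^\infty([0,\infty))$ with $\varphi(0)=0$. For a space-time function $F$ and a measure $\nu$, write
\[
\mathcal D_tF=\langle F_t-F_0,\varphi\rangle-\int_0^t\langle F_s,\varphi''\rangle\,ds,\qquad\nu_t(\varphi)=\int_{s\le t}\varphi(x)\,\nu(ds,dx).
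\]
Let $z^\eps$ and $Z^\eps$ be the rescaled stochastic convolutions of the segment used in the coupling. By Proposition \ref{segment}, $z^\eps-Z^\eps\to0$ uniformly. On the event that $h=h'$ in the window, \eqref{semi} gives, uniformly in $t\le T_0$,
\[
\mathcal D_tz^\eps=\sqrt2\,W^\eps_t(\varphi)+o(1),\qquad\mathcal D_th^\eps=\sqrt2\,W_t^\eps(\varphi)+\eta^\eps_t(\varphi)+o(1).
\]
The errors come from replacing a Riemann sum by an integral. They are $O(\eps)$ times the local supremum of $|z^\eps|$ or $h^\eps$, so they vanish by Lemma \ref{apriori} and the bound $h^\eps(x)\le\eps^{-1/2}x$. In the continuum,
\[
\mathcal D_tZ^\eps=\sqrt2\,W_t(\varphi),\qquad\mathcal D_tu^\eps=\sqrt2\,W_t(\varphi)+\mathcal D_tV^\eps,\qquad\mathcal D_tV=\eta_t(\varphi).
\]
The last identity follows from Definition \ref{def}(ii) by cutting off $\varphi$ near $0$, since $\varphi(x)=O(x)$ and $V(t,0)=0$. Comparing these identities and using \eqref{close}, we get $W^\eps(\varphi)-W(\varphi)\to0$ and $\eta^\eps_\cdot(\varphi)-\eta_\cdot(\varphi)\to0$, uniformly on $[0,T_0]$.

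The second convergence, for all $\varphi$ and $T_0$, gives convergence in $\mathbb M$. The first extends to all $\varphi\in\mathcal S$ by density in $L^2$, because $\E\sup_{t\le T_0}W_t^\eps(\varphi)^2\le CT_0\,\eps\sum_n\varphi(\eps n)^2$. By Mitoma's criterion \cite{Mi}, tightness of $W^\eps(\varphi)$ for each $\varphi$ implies tightness in $D([0,\infty),\mathcal S')$. Since $T_0$ is arbitrary, this proves the joint convergence in law.

\emph{Step 3: the weighted norm.} Suppose that $h_0^\eps\to u_0$ in $\mathcal C_\rho$, which implies (b). As before we may take these functions deterministic. Then $\sP_th_0^\eps\to\sP_tu_0$ in $C([0,T_0],\mathcal C_\rho)$. By Lemma \ref{wp}, $u^\eps-u\to0$ in the same space. In view of \eqref{close}, it remains to show that $e^{-\rho x}h_t^\eps(x)\to0$ uniformly over $x\ge R_\eps$ and $t\le T_0$.

For $x\ge1/\eps$ this follows from $h^\eps(x)\le\eps^{-1/2}x$. For $x\le1/\eps$, apply Lemma \ref{loc} with $n=2n'=2\lceil\eps^{-2}\rceil$, with $L$ of order $\eps^{-2}$, and with $h_0'(x)=\min(h_0(x),L-x)$. Together with Lemma \ref{apriori} and \eqref{k3}, it shows that with probability tending to one,
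\[
h_t^\eps(x)\le\sP_th_0^\eps(x)+|\log\eps|\qquad(t\le T_0,\ x\le1/\eps).
\]
Since $e^{-\rho R_\eps}|\log\eps|\to0$, the claim follows.

\emph{Step 4: (a) implies (b).} Use the mild form of \eqref{semi} on the half-line, the sign of $b$, and \eqref{k3}. For each $t>0$ they give
\[
h_t^\eps(1)\ge\sP_th_0^\eps(1)-C\sqrt\eps+\zeta^\eps,\qquad\E[(\zeta^\eps)^2]\le C\sqrt t,
\]
where $\zeta^\eps$ is the rescaled stochastic convolution. Moreover $G_t(1,y)\ge c_t\,ye^{-y^2/4t}$. So (a) implies that $\int e^{-\theta y^2}d\mu^\eps$ is tight for each $\theta>0$. The sets $\{\mu:\int e^{-y^2/n}d\mu\le C_n\text{ for all }n\}$ are relatively compact in $\mathcal M$, so $(\mu^\eps)$ is tight.

Let $\mu$ be a limit point. By the first part of the proof, the solution $u$ started from $\mu$ has the limiting distributions in (a). This determines the law of $u$. For $\varphi\in C_c([0,\infty))$ we have, almost surely,
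\[
\lim_{t\to0}\int x\varphi(x)\,u(t,x)\,dx=\int\varphi\,d\mu .
\]
Indeed, $Z+V\to0$ locally uniformly, and $xG_t(x,y)/y$ is the transition density of the $3$-dimensional Bessel process at time $2t$. So the law of $u$ determines that of $\mu$, and the limit point is unique.
\end{proof}

\subsection{The corollaries}
\begin{proof}[Proof of Corollary \ref{stat}]
Let $T=\eps^{-2}$ and $n=\lceil(a+5)R\rceil$. By Pitman's theorem \cite{Pit}, the map $F\mapsto2\max_{[0,\cdot]}F-F$ sends the simple random walk to $\Pi$, and Brownian motion to the $3$-dimensional Bessel process. It multiplies uniform distances and the seminorm $[\cdot]_n$ by at most $3$. By \cite{KMT}, the walk and the Brownian motion can be coupled within $C_a\log T$ on $[0,n]$, except with probability $C_aT^{-a}$. Hoeffding's inequality and a union bound control the seminorm of the walk. So we can couple $h_0\sim\Pi$ with a Bessel process $u_0$ in such a way that
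\[
\sup_{[0,n]}|h_0-u_0|\le C_a\log T,\qquad[h_0]_n\le C_a\sqrt{\log T},
\]
except with probability $C_aT^{-a}$.

Apply Theorem \ref{strong} conditionally on $(h_0,u_0)$. The resulting Wiener process is independent of $(h_0,u_0)$. Let $u_1,u_2$ be the solutions it drives from $h_0$ and $u_0$, and let $N=\sup_{t\le T}(u_1+u_2)(t,n)$. Lemma \ref{wp} gives $\E N\le C_aT^2$. Apply \eqref{compu} on $[0,T]\times[0,n]$ with the barrier $\sup_{[0,n]}|h_0-u_0|+Ne^{\lambda(x-n)+\lambda^2t}$. It gives $|u_1-u_2|\le C_a\log T$ on $[0,T]\times[0,R]$, except with probability $C_aT^{-a}$. Rescaling concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dff}]
Let $t\ge3$, and let $L$ be the least power of two that is at least $t^2$. Let $h'$ and $u'$ be the processes on the segment $[-L/2,L/2]$, started from $x\bmod2$. Here $H=1$, so Proposition \ref{segment} gives $\|h'_t(0)-u'(t,0)\|_p\le C_p\log t$ for each fixed $p$.

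In the basic coupling, $h_t(0)\ne h'_t(0)$ requires a chain of at least $L/2-1$ successive rings from an endpoint to the origin before time $t$. This has probability at most $Ce^{-t}$. Both heights are at most twice a Poisson variable of mean $t$, so $\|h_t(0)-h_t'(0)\|_p\le C_p$.

Let $N=\sup_{s\le t}u(s,\pm L/2)\le C\,\Xi L^2$. Applying \eqref{compu} with the barrier $1+Ne^s\cosh(x)/\cosh(L/2)$ gives $\|u(t,0)-u'(t,0)\|_p\le C_p$. Altogether,
\[
\|h_t(0)-u(t,0)\|_p\le C_p\log t .
\]
By scaling, $u(t,0)$ has the law of $t^{1/4}U$. Finally, $\max(Z(1,0),0)\le U\le6\,\Xi$, so the moments of $U$ are positive and finite.
\end{proof}

\appendix
\section{Heat kernel bounds}\label{app}

For $z\in\Z$ we have $K_r(z)=\frac1{2\pi}\int_{-\pi}^\pi e^{iz\theta-r\omega(\theta)}d\theta$, with $\omega(\theta)=2-2\cos\theta$. By periodicity we may replace $\theta$ by $\zeta=\theta\pm i(1+r)^{-1/2}$, with the sign of $z$. Then
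\[
|e^{iz\zeta}|=e^{-|z|/\sqrt{1+r}},\qquad|e^{-r\omega(\zeta)}|\le Ce^{-cr\theta^2}.
\]
Each gradient brings a factor $O(|\theta|+(1+r)^{-1/2})$. This proves \eqref{k1} for $K_r$.

Let $\mathsf K_r$ be the Gaussian kernel of $\partial_x^2$ on $\R$, and let $r\ge1$. Shift both Fourier integrals by $\pm ir^{-1/2}$. For $|\theta|\le\pi$ we have $|e^{-r\omega(\zeta)}-e^{-r\zeta^2}|\le Cr|\zeta|^4e^{-cr\theta^2}$, and the rest of the Gaussian integral is $O(e^{-r})$. Hence
\[
|K_r(z)-\mathsf K_r(z)|\le Cr^{-3/2}e^{-|z|/\sqrt r}.
\]
The second derivative $\mathsf K_r''$ obeys the same bound, so the estimate survives linear interpolation.

We have $g_r(x,y)=\sum_{j\in\Z}[K_r(x-y+2jL)-K_r(x+y+2jL)]$, and likewise for $G_r$. The images of $y$ form two progressions of step $2L\ge\sqrt{1+r}$, all at distance at least $|x-y|$ from $x$. Summing over them gives \eqref{k1} and \eqref{k2}.

For \eqref{k3}, the odd extension of $h_0$ is $1$-Lipschitz, and so are $P_rh_0$ and $\sP_rh_0$. We may therefore take $x\in\Z$. For $r\le1$, both are within $C$ of $h_0(x)$. For $r\ge1$, put $F(z)=h_0(x+z)-h_0(x)$, so that $|F(z)|\le|z|$. Then $\sum_z|K_r-\mathsf K_r|(z)\,|F(z)|\le C$. The sum $\sum_z\mathsf K_r(z)F(z)$ differs from the corresponding integral by at most the total variation of $\mathsf K_rF$, which is bounded.

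\end{document}
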